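\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\calH}{\mathcal H}
\newcommand{\calR}{\mathcal R}
\newcommand{\sfC}{\mathsf C}
\newcommand{\mfm}{\mathfrak m}
\newcommand{\LB}{\lambda_{\mathrm B}}

\begin{document}

\title{Optimal entropy decay in the\\ Hellinger--Kantorovich--Boltzmann gradient flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the gradient flow of the relative Boltzmann entropy in the Hellinger--Kantorovich geometry with transport weight $\alpha$ and reaction weight $\beta$. Liero, Mielke, Tse, and Zhu proved that the entropy of the normalized solution decays with rate $2\alpha\lambda+\beta$ when the target and the initial datum are Gaussian, where $\lambda$ is the log-Sobolev constant of the target. We prove the optimal rate $2\alpha\lambda+2\beta$ for every target satisfying a log-Sobolev inequality and for every initial density. The prefactor is independent of the dimension and of the initial datum. In particular, the additive rate conjectured by Domingo-Enrich and Pooladian holds without a warm start and without convexity.

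We also determine the best entropy contraction coefficient over this class of targets, exactly and at every time. Gaussians are not extremal, but they miss the optimum by a factor of at most $8/\ee^2\approx1.083$, and this factor is sharp. For a fixed target, the optimal asymptotic rate is obtained by replacing $\lambda$ with the spectral gap.

\medskip\noindent
\emph{MSC (2020) Subject Classifications:} Primary: 49Q22. Secondary: 35B40, 35Q84.
\end{abstract}

\tableofcontents

\section{Introduction}

A common way to sample from a probability measure $\pi=\ee^{-V}\mathrm dx$ on $\R^d$ is to follow a gradient flow of the relative Boltzmann entropy
\[
\calH(\mu)=\int_{\R^d}\LB\Big(\frac{\mathrm d\mu}{\mathrm d\pi}\Big)\dd\pi,\qquad \LB(s)=s\log s-s+1 .
\]
On probability measures, $\calH$ is the Kullback--Leibler divergence from the \emph{target} $\pi$. The Hellinger--Kantorovich geometry \cite{LMS}, also named after Wasserstein, Fisher, and Rao, combines transport with creation and removal of mass. With weights $\alpha,\beta>0$ for the two mechanisms, the gradient-flow equation is
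\begin{equation}\label{eq:HK}
\dot\mu=\alpha\operatorname{div}\big(\mu\nabla\log\tfrac\mu\pi\big)-\beta\mu\log\tfrac\mu\pi .
\end{equation}
The \emph{shape} $\rho_t=\mu_t/\mu_t(\R^d)$ evolves independently of the mass, see \cite{MZ}, and solves the spherical equation
\begin{equation}\label{eq:SHK}
\dot\rho=\alpha\operatorname{div}\big(\rho\nabla\log\tfrac\rho\pi\big)-\beta\rho\big(\log\tfrac\rho\pi-\calH(\rho)\big).
\end{equation}
Throughout, we assume that $V\in C^1(\R^d)$ and that $\pi$ satisfies the log-Sobolev inequality with a constant $\lambda>0$:
\begin{equation}\label{eq:LSI}
\int\frac{|\nabla\omega|^2}{\omega}\dd\pi\ge2\lambda\int\omega\log\omega\dd\pi
\qquad\text{whenever }\omega>0,\ \int\omega\dd\pi=1 .
\end{equation}
This holds if $\nabla^2V\ge\lambda I$. It also holds, with a smaller constant, for bounded perturbations of such potentials, which may have many wells \cite[Ch.\,5]{BGL}.

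\paragraph{Known decay rates}
The transport part alone gives $\calH(\rho_t)\le\ee^{-2\alpha\lambda t}\calH(\rho_0)$. The question is how much the reaction part adds. It is delicate because reaction cannot create mass where there is none.

Liero, Mielke, Tse, and Zhu \cite{LMTZ} showed that \eqref{eq:HK} preserves Gaussians if $\pi$ is Gaussian. For these solutions, their refined decay estimate \cite[Sec.\,5.2]{LMTZ} gives the rate $2\alpha\lambda+\beta$ for the covariance part of $\calH$ and $2\alpha\lambda+2\beta$ for the mean part. Its derivation produces prefactors that blow up when the initial covariance degenerates.

For non-Gaussian data we quote the results with $\alpha=\beta=1$. Lu, Lu, and Nolen \cite{LLN} assume a warm start, namely $\rho_0\ge\ee^{-M}\pi$ and $\calH(\rho_0)\le1$. In the form recorded in \cite[Sec.\,2]{CP}, their rate is $2\lambda+2-3\delta$ after a waiting time $\log(M/\delta^3)$. Lu, Slep\v cev, and Wang \cite{LSW} dispense with the smallness of $\calH(\rho_0)$, but keep a pointwise lower bound on $\rho_0$. Mielke and Zhu \cite{MZ} prove exponential decay for \eqref{eq:HK} under \eqref{eq:LSI} by separating shape and mass. On the basis of simulations, Domingo-Enrich and Pooladian \cite{DP} conjectured the additive rate $2\lambda+2$.

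The closest result without a warm start is due to Crucinio and Pathiraja \cite{CP}. They obtain the rate $\lambda+1$ for the symmetrized divergence when $\pi$ and $\rho_0$ are strongly log-concave and satisfy further curvature conditions. A time-dependent variant of their bound gives at most $2\lambda+1$. They leave targets that are not log-concave as an open problem.

\paragraph{Overview of the paper}
Our main result is that \eqref{eq:LSI} alone implies, for every initial density and all $t\ge0$,
\begin{equation}\label{eq:intro}
\calH(\rho_t)\le\frac8{\ee^2}\left(\frac{2\alpha\lambda+\beta}{2\alpha\lambda+\beta\ee^{-(2\alpha\lambda+\beta)t}}\right)^{2}\ee^{-2(\alpha\lambda+\beta)t}\,\calH(\rho_0).
\end{equation}
Neither the rate nor the number $8/\ee^2$ can be improved.

In Section~\ref{se:flow}, we define solutions for integrable data and compute the best estimate for Gaussian solutions, which is \eqref{eq:intro} without the factor $8/\ee^2$. We then show that the flow is hypercontractive, by adapting the computation of Gross \cite{Gross} and its reverse form, which goes back to Borell \cite{Borell}.

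In Section~\ref{se:decay}, we pair the solution with a solution of the adjoint linearized equation. This device is familiar from the adjoint method for Hamilton--Jacobi equations \cite{Evans} and from Schr\"odinger bridges \cite{Conforti}. Here it leads to a system for three scalar quantities with an explicit first integral. The outcome is Theorem~\ref{th:main}, which gives $\calH(\rho_t)\le\sfC(t)\calH(\rho_0)$ with an explicit coefficient and implies \eqref{eq:intro}. Theorem~\ref{th:gap} identifies the optimal asymptotic rate of a fixed target as $2(\alpha\lambda_1+\beta)$, where $\lambda_1\ge\lambda$ is the spectral gap.

In Section~\ref{se:opt}, we prove that $\sfC(t)$ is the best possible coefficient for all $\alpha,\beta,\lambda,t>0$, already for strongly log-concave targets on the line. The examples come from a small-noise limit in the spirit of \cite{FW}.

All results concern the equations \eqref{eq:HK} and \eqref{eq:SHK} themselves. For non-Gaussian $\pi$, their projection onto Gaussians is a different evolution, which we do not treat; see \cite[Sec.\,5.3]{LMTZ} and \cite{CHHRS,Aff}.

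\section{The flow for general initial data}\label{se:flow}

We use the abbreviations
\begin{equation}\label{eq:notation}
a=2\alpha\lambda,\quad r=a+\beta,\quad\nu=a+2\beta,\quad
\eta(t)=\frac\beta r\big(1-\ee^{-rt}\big),\quad q(t)=1-\eta(t).
\end{equation}
Note that $0\le\eta<\beta/r<1$ and
\begin{equation}\label{eq:eta}
\dot\eta=\beta\ee^{-rt}=\beta-r\eta .
\end{equation}
We write $\|u\|_p=(\int|u|^p\dd\pi)^{1/p}$ for all $p>0$. For a probability measure $\rho=g\pi$ and $0<q<1$, the R\'enyi divergence is
\[
\calR_q(\rho)=-\frac1{1-q}\log\int g^q\dd\pi .
\]
It is always finite, it is non-decreasing in $q$, and $\calR_q(\rho)\le\calH(\rho)$ by Jensen's inequality.

\subsection{Working with the relative density}

Let $L=\Delta-\nabla V\cdot\nabla$ be the self-adjoint operator in $L^2(\pi)$ associated with the form $\int\nabla u\cdot\nabla v\dd\pi$ on $H^1(\pi)$. It generates a Markov semigroup $\ee^{tL}$, which also acts on $L^1(\pi)$. For $\mu=u\pi$, equation \eqref{eq:HK} becomes
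\begin{equation}\label{eq:u}
\partial_tu=\alpha Lu+F(u),\qquad F(u)=-\beta u\log u .
\end{equation}
Consider non-negative functions $u\in C([0,\infty);L^1(\pi))$ such that
\begin{equation}\label{eq:Duhamel}
u_t=\ee^{\alpha tL}u_0+\int_0^t\ee^{\alpha(t-s)L}f_s\dd s
\quad\text{for some }f\in L^1_{\rm loc}([0,\infty);L^1(\pi)).
\end{equation}
We call $u$ a \emph{solution} if $f=F(u)$, a \emph{subsolution} if $f\le F(u)$, and a \emph{supersolution} if $f\ge F(u)$. The same terms are used on bounded time intervals. A datum $u_0$, and its solution, are called \emph{regular} if $u_0\in H^1(\pi)$ and $c\le u_0\le1/c$ for some $c\in(0,1)$. The following facts are proved in Appendix~\ref{se:wp}.

\begin{proposition}[Well-posedness]\label{pr:wp}
Every $0\le u_0\in L^1(\pi)$ has a unique solution $u_t=S_tu_0$, and $u_t\ne0$ if $u_0\ne0$. With $\theta=\ee^{-\beta t}$, the following hold.
\begin{enumerate}
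\item[(a)] If $u$ is a subsolution and $\tilde u$ is a supersolution, then $\|(u_t-\tilde u_t)_+\|_1\le\|(u_0-\tilde u_0)_+\|_1^\theta$. In particular, $S_t$ is order preserving and continuous in $L^1(\pi)$.
\item[(b)] $S_t(cu_0)=c^\theta S_tu_0$ for $c>0$, and $S_t(u_0+\tilde u_0)\le S_tu_0+S_t\tilde u_0$.
\item[(c)] Regular solutions satisfy $c\le u\le1/c$ and belong to $H^1(0,T;L^2(\pi))\cap L^2(0,T;D(L))$ for all $T>0$.
\end{enumerate}
\end{proposition}

By (b), the measure $\rho_t=u_t\pi/\|u_t\|_1$ depends only on $\rho_0$. This is what we mean by the solution of \eqref{eq:SHK}.

\subsection{Gaussian solutions}

Let $\pi$ be Gaussian with mean $n$ and covariance $\Gamma$, so that $\lambda$ can be taken as the smallest eigenvalue of $\Gamma^{-1}$. By \cite[Sec.\,2]{LMTZ}, a Gaussian $\rho_0$ stays Gaussian. Denote the mean and covariance of $\rho_t$ by $m$ and $\Sigma$. In the variables $B=\Gamma^{-1/2}\Sigma\Gamma^{-1/2}$ and $\tilde m=\Gamma^{-1/2}(m-n)$, the equations derived there read
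\[
\dot B=\alpha(2\Gamma^{-1}-\Gamma^{-1}B-B\Gamma^{-1})+\beta(B-B^2),\qquad
\dot{\tilde m}=-(\alpha\Gamma^{-1}+\beta B)\tilde m .
\]
Their method of tracking the eigenvalues of $B$ can be pushed to a sharp bound, which will serve as our benchmark.

\begin{proposition}[Sharp estimate for Gaussians]\label{pr:Gauss}
Let $b$ be the minimum of $1$ and the smallest eigenvalue of $B(0)$. Then
\[
\calH(\rho_t)\le\big(1-(1-b)\eta(t)\big)^{-2}\ee^{-\nu t}\,\calH(\rho_0),
\]
and the coefficient is optimal for every $b\in(0,1]$. Hence the best coefficient for all Gaussian data is $q(t)^{-2}\ee^{-\nu t}$.
\end{proposition}

\begin{proof}
Let $b_i$ be the eigenvalues of $B$, with orthonormal eigenvectors $e_i$, and set $a_i=2\alpha\,e_i\cdot\Gamma^{-1}e_i\ge a$. The smallest eigenvalue is locally Lipschitz in time and satisfies $\dot b_i=(a_i+\beta b_i)(1-b_i)$ almost everywhere. It is therefore bounded below by the solution of $\dot{\underline b}=(a+\beta\underline b)(1-\underline b)$ with $\underline b(0)=b$, which is
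\[
\underline b(t)=1-\frac{(1-b)\ee^{-rt}}{1-(1-b)\eta(t)} .
\]
With $\varphi(s)=s-1-\log s$, we have $2\calH(\rho_t)=\sum_i\varphi(b_i)+|\tilde m|^2$ and
\[
-2\frac{\mathrm d}{\mathrm dt}\calH(\rho_t)=\sum_i(a_i+\beta b_i)\frac{(b_i-1)^2}{b_i}+2\tilde m\cdot(\alpha\Gamma^{-1}+\beta B)\tilde m .
\]
The elementary inequalities $(s-1)^2\ge s\varphi(s)$ and $(s-1)^2\ge2\min\{1,s\}\varphi(s)$ give $\frac{\mathrm d}{\mathrm dt}\calH\le-(a+2\beta\underline b)\calH$. The estimate follows because $\beta\int_0^t(1-\underline b)\dd s=-\log(1-(1-b)\eta(t))$. For $d=1$ and $B(0)=b$, the mean part satisfies it with equality, and this part dominates as $|\tilde m(0)|\to\infty$.
\end{proof}

The last example also shows that a prefactor larger than $1$ is needed if $b<1$. Such prefactors appear in the derivation in \cite[Sec.\,5.2]{LMTZ}, but not in the theorem that summarizes it.

\subsection{Hypercontractivity}

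\begin{lemma}[Monotonicity of norms]\label{le:hyper}
Every regular solution satisfies
\begin{align}
\|u_{T-\tau}\|_{q(\tau)}&\le\|u_T\|_1^{\exp(\beta\tau)}&&\text{for }0\le\tau\le T,\label{eq:rev}\\
\|u_t\|_{(a+\beta\ee^{rt})/r}&\le\|u_0\|_1^{\exp(-\beta t)}&&\text{for }t\ge0.\label{eq:fwd}
\end{align}
\end{lemma}

\begin{proof}
Let $p>0$ solve $\dot p=rp-a$. Set $\Lambda=\log\|u\|_p$, $\omega=u^p/\|u\|_p^p$, $H=\int\omega\log\omega\dd\pi$, and $I=\int|\nabla\omega|^2/\omega\dd\pi$. Since $\int\omega\log u\dd\pi=H/p+\Lambda$, an integration by parts gives
\[
\dot\Lambda=\frac{\dot p}{p^2}H-\frac{\alpha(p-1)}{p^2}I-\beta\Big(\frac Hp+\Lambda\Big)
=-\beta\Lambda+\frac{1-p}{p^2}(\alpha I-aH).
\]
By \eqref{eq:LSI}, $\alpha I\ge aH$. Thus $\ee^{\beta t}\Lambda$ is non-decreasing while $p\le1$ and non-increasing while $p\ge1$. Now choose $p(t)=q(T-t)$ and $p(t)=(a+\beta\ee^{rt})/r$, respectively.
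\end{proof}

\section{Long-time decay estimates}\label{se:decay}

\subsection{An ODE system from the adjoint equation}

Fix $T>0$ and a regular solution $u$. By Proposition~\ref{pr:wp}(b), we may rescale it so that $\|u_T\|_1=1$. We want to bound $h:=\calH(\rho_T)$. Let $v$ solve the linear backward equation
\[
-\partial_tv=\alpha Lv-\beta v\log u\quad\text{on }(0,T),\qquad v_T=1 .
\]
Since $\log u$ is bounded, $v$ is bounded above and away from zero, and it lies in the space of Proposition~\ref{pr:wp}(c). The reaction terms cancel in $\partial_t(uv)=\alpha(vLu-uLv)$. Hence $u_tv_t\pi$ is a probability measure for all $t\in[0,T]$. We define
\begin{gather*}
A=\int uv\log u\dd\pi,\qquad W=-\int uv\log v\dd\pi,\qquad Z=-\alpha\int\nabla u\cdot\nabla v\dd\pi,\\
I_u=\alpha\int\frac vu|\nabla u|^2\dd\pi,\qquad I_v=\alpha\int\frac uv|\nabla v|^2\dd\pi .
\end{gather*}
These five quantities are evaluated at $t=T-\tau$ and regarded as functions of the \emph{backward time} $\tau\in[0,T]$. Dots on them denote $\tau$-derivatives.

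\begin{lemma}[The ODE system]\label{le:ode}
The functions $A,W,Z$ are absolutely continuous, and
\begin{equation}\label{eq:ode}
\begin{gathered}
\dot A=\beta A+I_u,\qquad\dot W=\beta A+I_v,\qquad\dot Z=\beta(Z+I_u),\\
A(0)=h,\qquad W(0)=Z(0)=0 .
\end{gathered}
\end{equation}
Consequently,
\begin{equation}\label{eq:first}
\beta A-Z=\beta h\ee^{\beta\tau}.
\end{equation}
\end{lemma}

\begin{proof}
The regularity of $u$ and $v$ justifies the chain rule and the integrations by parts below. We have $\partial_\tau u=-\alpha Lu+\beta u\log u$ and $\partial_\tau v=\alpha Lv-\beta v\log u$. Therefore
\begin{align*}
\dot A&=\beta A+\alpha\int\big(\nabla(v+v\log u)\cdot\nabla u-\nabla(u\log u)\cdot\nabla v\big)\dd\pi=\beta A+I_u,\\
\dot W&=\beta A+\alpha\int\big(\nabla(u+u\log v)\cdot\nabla v-\nabla(v\log v)\cdot\nabla u\big)\dd\pi=\beta A+I_v .
\end{align*}
In $\dot Z=\alpha\int(\partial_\tau u\,Lv+Lu\,\partial_\tau v)\dd\pi$, the two terms containing $Lu\,Lv$ cancel. This leaves
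\[
\dot Z=\alpha\beta\int\big(\nabla u\cdot\nabla(v\log u)-\nabla(u\log u)\cdot\nabla v\big)\dd\pi=\beta(I_u+Z).
\]
Finally, $\beta A-Z$ solves $\dot y=\beta y$, which gives \eqref{eq:first}.
\end{proof}

The log-Sobolev inequality now forces $Z$ to grow in backward time with the full rate $\nu$.

\begin{lemma}[Backward growth]\label{le:growth}
For $0\le\tau\le T$ we have $Z(\tau)\ge ah\,\eta(\tau)\ee^{\nu\tau}$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:LSI} to $\omega=uv$ gives
\begin{equation}\label{eq:c1}
I_u+I_v-2Z\ge a(A-W).
\end{equation}
Jensen's inequality for $uv\pi$, followed by \eqref{eq:rev}, gives
\begin{equation}\label{eq:c2}
W-\eta A=\int uv\log\big(v^{-1}u^{-\eta}\big)\dd\pi\le\log\int u_{T-\tau}^{q(\tau)}\dd\pi\le0 .
\end{equation}
Hence $Y:=A+W$ satisfies $Y\le(1+\eta)A$. By \eqref{eq:ode}, \eqref{eq:c1}, and \eqref{eq:first},
\begin{align*}
\dot Y&\ge2\beta A+2Z+a(2A-Y)=2\nu A-aY-2\beta h\ee^{\beta\tau}\\
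&\ge\Big(\frac{2\nu}{1+\eta}-a\Big)Y-2\beta h\ee^{\beta\tau}.
\end{align*}
The function $h(1-\eta^2)\ee^{\nu\tau}$ has the same initial value as $Y$ and solves the corresponding linear equation. Indeed, $\beta\ee^{\beta\tau}=\dot\eta\,\ee^{\nu\tau}$, and \eqref{eq:eta} yields
\[
\nu(1-\eta^2)-2\eta\dot\eta=2\nu(1-\eta)-a(1-\eta^2)-2\dot\eta .
\]
Gr\"onwall's lemma gives $Y\ge h(1-\eta^2)\ee^{\nu\tau}$, and thus $A\ge h(1-\eta)\ee^{\nu\tau}$. By \eqref{eq:first},
$Z\ge h\ee^{\nu\tau}(\beta-\beta\eta-\dot\eta)=ah\eta\ee^{\nu\tau}$.
\end{proof}

\subsection{Decay estimate for log-Sobolev targets}

It remains to convert the growth of $Z$ into a lower bound for $W(T)$, and to bound $W(T)$ by the initial datum. The first step uses a weight $\zeta$, chosen so that nothing is lost. Let
\[
\ell(z)=2\log(1+z)-\frac{2z}{1+z},\qquad\text{so that}\quad\ell'(z)=\frac{2z}{(1+z)^2}.
\]
Since $\ell$ and $\eta$ are increasing and vanish at $0$, there is a unique $\sigma\in(0,T)$ with
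\begin{equation}\label{eq:sigma}
\ell(\eta(\sigma))=\beta(T-\sigma).
\end{equation}
With $z=\eta(\sigma)$, we define
\begin{equation}\label{eq:C}
w(T)=\ee^{\beta T}-\ee^{\beta\sigma}+\ee^{\nu\sigma}\Big(z-z^2+\frac a\beta z^3\Big),\qquad
\sfC(T)=\frac{\eta(T)}{q(T)\,w(T)} .
\end{equation}
The weight $\zeta\colon[0,T]\to[0,z]$ is given by
\[
\zeta=\eta\ \text{ on }[0,\sigma],\qquad\ell(\zeta(\tau))=\beta(T-\tau)\ \text{ on }[\sigma,T].
\]
It is continuous, $\zeta(T)=0$, and $\zeta^2$ is Lipschitz. The function
\[
\mfm:=(1+\zeta)^2+2\zeta\dot\zeta/\beta
\]
is positive on $(0,\sigma)$ and vanishes on $(\sigma,T)$.

\begin{lemma}[A weighted identity]\label{le:id}
If absolutely continuous functions $A,W,Z$ and integrable functions $I_u,I_v$ satisfy \eqref{eq:ode}, then
\begin{equation}\label{eq:id}
W(T)=h\,w(T)+\int_0^\sigma\mfm\,\big(Z-ah\eta\ee^{\nu\tau}\big)\dd\tau+\int_0^T\big(I_v-2\zeta Z+\zeta^2I_u\big)\dd\tau .
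\end{equation}
\end{lemma}

\begin{proof}
From \eqref{eq:ode} and \eqref{eq:first} we obtain
\[
\frac{\mathrm d}{\mathrm d\tau}\Big(W+\frac{\zeta^2}\beta Z\Big)=\beta h\ee^{\beta\tau}+\mfm Z+\big(I_v-2\zeta Z+\zeta^2I_u\big).
\]
On $(0,\sigma)$, equation \eqref{eq:eta} gives
\[
\frac{\mathrm d}{\mathrm d\tau}\Big[\ee^{\nu\tau}\Big(\eta-\eta^2+\frac a\beta\eta^3\Big)\Big]=\beta\ee^{\beta\tau}+a\mfm\eta\ee^{\nu\tau},
\]
so that $w(T)=\ee^{\beta T}-1+a\int_0^\sigma\mfm\eta\ee^{\nu\tau}\dd\tau$. Integrate the first identity over $[0,T]$ and use $\zeta(T)=0$.
\end{proof}

We arrive at the main result.

\begin{theorem}[Optimal decay estimate]\label{th:main}
Let $\alpha,\beta>0$ and let $\pi$ satisfy \eqref{eq:LSI}. For every probability measure $\rho_0\ll\pi$ and every $T>0$, the solution of \eqref{eq:SHK} satisfies
\begin{equation}\label{eq:main}
\calH(\rho_T)\le\sfC(T)\,\calR_{q(T)}(\rho_0)\le\sfC(T)\,\calH(\rho_0),
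\end{equation}
where $\sfC$ is defined in \eqref{eq:C} and obeys
\begin{equation}\label{eq:Cbound}
\sfC(T)\le\frac8{\ee^2}\,\frac{\ee^{-\nu T}}{q(T)^2}\le\frac8{\ee^2}\Big(1+\frac\beta{2\alpha\lambda}\Big)^2\ee^{-2(\alpha\lambda+\beta)T}.
\end{equation}
\end{theorem}

\begin{proof}
First let $u$ be regular with $\|u_T\|_1=1$. Both integrals in \eqref{eq:id} are non-negative: the first by Lemma~\ref{le:growth}, and the second because its integrand equals $\alpha\int uv\,|\nabla\log v+\zeta\nabla\log u|^2\dd\pi$. Together with Jensen's inequality for $u_0v_0\pi$, this gives
\[
h\,w(T)\le W(T)=\int u_0v_0\log\frac1{v_0}\dd\pi\le\log\|u_0\|_1 .
\]
With $q=q(T)$ and $\eta=\eta(T)$, estimate \eqref{eq:rev} says that $\|u_0\|_q\le1$. Therefore
\[
\log\|u_0\|_1\le\log\frac{\|u_0\|_1}{\|u_0\|_q}=\frac\eta q\,\calR_q(\rho_0),
\]
and \eqref{eq:main} follows.

A general datum is an $L^1(\pi)$-limit of regular data. The solutions converge by Proposition~\ref{pr:wp}(a), and $\calH$ is lower semicontinuous. Moreover, $\calR_q$ is continuous in $L^1(\pi)$, since $|\int(g^q-\tilde g^q)\dd\pi|\le\|g-\tilde g\|_1^q$. So \eqref{eq:main} passes to the limit. The first inequality in \eqref{eq:Cbound} is Lemma~\ref{le:calc}, and the second follows from $q\ge a/r$.
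\end{proof}

\begin{remark}[Dependence on the log-Sobolev constant]
The entropy is finite at all positive times, even if $\calH(\rho_0)=\infty$. If $\calH(\rho_0)<\infty$, then $\calH(\rho_t)\le\varepsilon$ as soon as
\[
t\ge\frac1\beta\log\Big(1+\frac\beta{2\alpha\lambda}\Big)+\frac1{2\beta}\log\frac{8\,\calH(\rho_0)}{\ee^2\,\varepsilon}.
\]
Thus the time to equilibrium grows only logarithmically in $1/\lambda$, whereas the bound for pure transport is linear in $1/\lambda$.
\end{remark}

\begin{remark}[Scaled measures]
Let $\mu_t=\kappa_t\rho_t$ solve \eqref{eq:HK}. Estimates \eqref{eq:rev} and \eqref{eq:fwd} extend by approximation and give
\[
\log\kappa_0-\tfrac\beta a\,\calR_{q(t)}(\rho_0)\le\ee^{\beta t}\log\kappa_t\le\log\kappa_0 .
\]
Hence $\calH(\mu_t)=\kappa_t\calH(\rho_t)+\LB(\kappa_t)=O(\ee^{-2\beta t})$ as $t\to\infty$, for every non-zero integrable datum. The solutions $u_t=\kappa_0^{\exp(-\beta t)}$ show that this rate is optimal.
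\end{remark}

\subsection{Refined asymptotic rate for a fixed target}

Let $\lambda_1$ be the spectral gap of $-L$. Linearizing \eqref{eq:LSI} gives $\lambda_1\ge\lambda$. For $\rho_t=g_t\pi$, set $\chi(t)=\|g_t-1\|_2^2$. Since $\LB(s)\le(s-1)^2$, we have $\calH(\rho_t)\le\chi(t)$.

\begin{theorem}[Optimal asymptotic rate]\label{th:gap}
Assume \eqref{eq:LSI}, and set $\nu_1=2(\alpha\lambda_1+\beta)$ and $t_1=r^{-1}\log(\nu/\beta)$. For every probability measure $\rho_0\ll\pi$ there is $K<\infty$ such that
\[
\calH(\rho_t)\le\chi(t)\le K\ee^{-\nu_1t}\qquad\text{for all }t\ge t_1 .
\]
For every $\nu'>\nu_1$ there is a regular datum with $\ee^{\nu't}\calH(\rho_t)\to\infty$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $u$ be regular with $\|u_0\|_1=1$. The exponent in \eqref{eq:fwd} equals $2$ at $t=t_1$. So \eqref{eq:fwd} and \eqref{eq:rev} give $1+\chi(t_1)\le\|u_0\|_{q(t_1)}^{-2}$. The constants $K$ in this part depend on the datum only through a bound for this number. By approximation and Fatou's lemma, it therefore suffices to treat regular data.

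Write $H(t)=\calH(\rho_t)$ and $\psi=(1-g)_+$. The density solves
\begin{equation}\label{eq:g}
\partial_tg=\alpha Lg-\beta g(\log g-H).
\end{equation}
We test with $g-1$ and use $(g-1)g\log g\ge(g-1)^2-\psi^3$ to obtain
\begin{equation}\label{eq:chi}
\dot\chi\le-(\nu_1-2\beta H)\chi+2\beta\|\psi\|_3^3 .
\end{equation}
The source term in \eqref{eq:g} is non-negative where $g<1$. Applying \eqref{eq:Kato} to $s\mapsto1-g_{t+s}-\ee^{\alpha sL}\psi_t$ therefore gives $\psi_{t+s}\le\ee^{\alpha sL}\psi_t$. By Gross's theorem \cite{Gross}, \eqref{eq:LSI} implies that $\ee^{\alpha s_0L}$ is a contraction from $L^2(\pi)$ to $L^3(\pi)$ for $s_0=(\log2)/a$. Since $\psi^2\le2\LB(g)$, we get
\[
\|\psi_{t+s_0}\|_3^3\le\|\psi_t\|_2^3\le(2H(t))^{3/2}.
\]
We also have $\|\psi_t\|_3\le1$ for all $t$.

Suppose that $H(t)\le K\ee^{-\gamma t}$ for $t\ge t_1$, where $\gamma>0$ and $3\gamma/2\ne\nu_1$. Then $H$ is integrable on $[t_1,\infty)$, and \eqref{eq:chi} yields
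\[
H(t)\le\chi(t)\le K'\exp\big({-}\min\{\nu_1,3\gamma/2\}\,t\big)\qquad\text{for }t\ge t_1.
\]
Theorem~\ref{th:main}, applied from time $t_1$ on, allows us to start with any $\gamma\in(0,\nu]$. Choose $\gamma$ such that $(3/2)^j\gamma\ne\nu_1$ for all $j$. Finitely many repetitions then reach the rate $\nu_1$.

\emph{Lower bound.} Choose $\varepsilon>0$ with $\alpha\varepsilon<\beta$ and $\nu_1+2\alpha\varepsilon<\nu'$. The spectral projection $\Pi$ of $-L$ onto $[\lambda_1,\lambda_1+\varepsilon]$ is non-zero and annihilates constants. By density there is $\phi\in H^1(\pi)$ with $|\phi|\le1$, $\int\phi\dd\pi=0$, and $\Pi\phi\ne0$. Let $u_0=1+s\phi$ with $0<s\le1/2$. Constants $K$ are now independent of $s$ and $t$.

Comparison with spatially constant solutions gives $\|g_t-1\|_\infty\le Ks\ee^{-\beta t}$. Since $\|\psi\|_3^3\le\|g-1\|_\infty\chi$, estimate \eqref{eq:chi} yields $\chi(t)\le Ks^2\ee^{-\nu_1t}$. Rewrite \eqref{eq:g} as
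\[
\partial_t(g-1)=(\alpha L-\beta)(g-1)+\beta\big(Hg-\LB(g)\big).
\]
The $L^2(\pi)$-norm of the last term is at most $K\|g-1\|_\infty\|g-1\|_2\le Ks^2\ee^{-(\alpha\lambda_1+2\beta)t}$. Hence
\[
\ee^{(\alpha\lambda_1+\alpha\varepsilon+\beta)t}\,\|\Pi(g_t-1)\|_2\ge s\|\Pi\phi\|_2-\frac{Ks^2}{\beta-\alpha\varepsilon},
\]
which is positive for small $s$. As $g$ is uniformly bounded, $H\ge\chi/K$, and the claim follows.
\end{proof}

\section{Optimality of the contraction coefficient}\label{se:opt}

We now construct examples with $d=1$ for which \eqref{eq:main} is almost an equality. Fix $\alpha,\beta,\lambda,T>0$. Primes denote spatial derivatives.

\subsection{Concentrated solutions}

Call $V\in C^\infty(\R)$ \emph{admissible} if $V(x)=\lambda x^2/2$ for $x\le0$, and $V''$ is non-decreasing and eventually constant. The targets
\[
\pi_N\propto\exp\big({-}NV(y/\sqrt N)\big)\dd y,\qquad N\ge1,
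\]
have potentials with second derivative at least $\lambda$, so they satisfy \eqref{eq:LSI}. We work in the variable $x=y/\sqrt N$, in which $\pi_N\propto\ee^{-NV}\mathrm dx$ and $L=N^{-1}\partial_x^2-V'\partial_x$. Entropies and norms refer to $\pi_N$.

A \emph{characteristic} is a solution $(X,\xi,J)$ on $[0,T]$ of
\begin{equation}\label{eq:char}
\begin{gathered}
\dot X=\alpha\big(V'(X)+2\xi\big),\qquad\dot\xi=\beta\big(V'(X)+\xi\big)-\alpha V''(X)\xi,\\
\dot J=\beta\big(J+V(X)\big)+\alpha\xi^2,\qquad\xi(0)=J(0)=0 .
\end{gathered}
\end{equation}

\begin{lemma}[Solutions following a characteristic]\label{le:WKB}
Let $V$ be admissible, let $(X,\xi,J)$ be a characteristic, and let $\varepsilon>0$. There are numbers $E^*,J^*$ with $|E^*-V(X(T))|\le\varepsilon$ and $|J^*-J(T)|\le\varepsilon$, and probability measures $\rho_0^N=g^N\pi_N$, such that as $N\to\infty$,
\[
\frac{\calH(\rho^N_0)}N\to E^*,\qquad\frac{\calH(\rho_T^N)}N\to V(X(0)),\qquad\frac{\log\|S_Tg^N\|_1}N\to-\ee^{-\beta T}J^* .
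\]
\end{lemma}

\begin{proof}
For $M\ge\sup V''$, let $x_M=X(T)+\xi(T)/M$ and $\Phi_0(x)=\frac M2(x-x_M)^2$. Consider the Hamilton--Jacobi equation
\begin{equation}\label{eq:HJ}
\partial_t\Phi+\alpha\Phi'(\Phi'-V')+\beta\Phi=\beta V
\end{equation}
with datum $\Phi_0$. For $U=\Phi-V/2$ it reads
\[
\partial_tU+\alpha(U')^2+\beta U=Q,\qquad Q:=\tfrac\alpha4(V')^2+\tfrac\beta2V .
\]
Since $V'V'''$ is non-negative and compactly supported, $Q''$ is non-negative and bounded. So is $U_0''$. The characteristic equations for $U$ are $\dot x=2\alpha p$ and $\dot p=Q'(x)-\beta p$, with $x(0)=x_0$ and $p(0)=U_0'(x_0)$. Their linearization has bounded coefficients and non-negative off-diagonal entries. Thus $\partial x/\partial x_0\ge1$, and $\partial p/\partial x_0$ is non-negative and bounded on $[0,T]\times\R$. The method of characteristics therefore gives a smooth solution on $[0,T]\times\R$ with $U''$ non-negative and bounded. In particular, $\Phi''$ is bounded and $\Phi''\ge\lambda/2$.

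Along $\dot x=\alpha(2\Phi'-V')$, equation \eqref{eq:HJ} gives
\[
\tfrac{\mathrm d}{\mathrm dt}\Phi'=(\alpha V''-\beta)\Phi'+\beta V',\qquad
\tfrac{\mathrm d}{\mathrm dt}\Phi=\alpha(\Phi')^2+\beta(V-\Phi).
\]
Since $\Phi_0'(X(T))=-\xi(T)$, comparison with \eqref{eq:char} shows that $\Phi_t'(X(T-t))=-\xi(T-t)$ for all $t$. Hence $X(0)$ is the minimizer of $\Phi_T$, and
\[
\min\Phi_T=\ee^{-\beta T}J^*,\qquad J^*:=J(T)+\frac{\xi(T)^2}{2M}.
\]
Set $E^*=V(x_M)$, and take $M$ so large that both errors are at most $\varepsilon$.

The function $\bar u=\ee^{N(V-\Phi)}$ satisfies
\[
\partial_t\bar u=\alpha L\bar u+F(\bar u)-\alpha(V''-\Phi'')\bar u .
\]
With $K=\alpha\sup|V''-\Phi''|$, the function $\ee^{Kt}\bar u$ is a supersolution and $\ee^{-Kt}\bar u$ is a subsolution; formula \eqref{eq:Duhamel} holds for them by Remark~\ref{re:classical}. Let $g^N=\bar u_0/\|\bar u_0\|_1$. The number $\|\bar u_0\|_1$ is bounded above and away from zero, uniformly in $N$. So Proposition~\ref{pr:wp} gives $S_tg^N=\ee^{O(1)}\bar u_t$, uniformly in $N$, $x$, and $t\le T$.

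It follows that $\|S_tg^N\|_1=\exp(-N\min\Phi_t+O(1))$, and that $\rho_t^N$ has the Lebesgue density $\ee^{O(1)}\sqrt N\,\ee^{-N(\Phi_t-\min\Phi_t)}$. Under this measure, the mean square distance to the minimizer of $\Phi_t$ is $O(1/N)$. Consequently
\[
\frac{\calH(\rho_t^N)}N=\int\big(V-\Phi_t+\min\Phi_t\big)\dd\rho_t^N+O(1/N)\ \longrightarrow\ V(\operatorname{argmin}\Phi_t).
\]
The cases $t=0$ and $t=T$ give the assertion.
\end{proof}

\subsection{Construction of the target}

\begin{lemma}[An almost extremal potential]\label{le:V}
For every $\varepsilon>0$ there are an admissible $V$ and a characteristic with $V(X(0))=1$ and $J(T)\le w(T)+\varepsilon$.
\end{lemma}

\begin{proof}
Let $k\colon[0,T]\to[\lambda,\infty)$ be smooth and non-decreasing, equal to $\lambda$ on $[0,\sigma]$, and constant near $T$. Solve
\[
\dot P=(\beta+\alpha k)P,\qquad\dot\xi=\beta P-\alpha k\xi,\qquad\dot X=\alpha(P+\xi)
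\]
with $P(0)=\sqrt{2\lambda}$, $\xi(0)=0$, and $X(0)=\sqrt{2/\lambda}$. Then $\dot X>0$. We can therefore define an admissible $V$ by $V(0)=V'(0)=0$ and $V''(X(\tau))=k(\tau)$, extending $V''$ by constants. We have $V(X(0))=1$. Moreover $V'(X)=P-\xi$, because both sides agree at $\tau=0$ and have the derivative $k\dot X$. So $(X,\xi)$ and the associated $J$ form a characteristic.

Differentiation shows that
\[
A=J+V(X),\quad W=J,\quad Z=\alpha P\xi,\quad I_u=\alpha P^2,\quad I_v=\alpha\xi^2
\]
satisfy \eqref{eq:ode} with $h=1$. The ratio $\zeta_k=\xi/P$ solves $\dot\zeta_k=\beta-(\beta+2\alpha k)\zeta_k$. On $[0,\sigma]$ we thus have $\zeta_k=\eta=\zeta$ and $Z=a\eta\ee^{\nu\tau}$. Now Lemma~\ref{le:id} gives
\begin{equation}\label{eq:defect}
J(T)=w(T)+\int_\sigma^TZ\,\frac{(\zeta_k-\zeta)^2}{\zeta_k}\dd\tau .
\end{equation}

On $(\sigma,T)$, the weight $\zeta$ solves the same equation as $\zeta_k$, with $k$ replaced by
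\[
k_*=\frac\beta{2\alpha}\Big(\frac1\zeta-1+\frac{(1+\zeta)^2}{2\zeta^2}\Big).
\]
This function is increasing because $\zeta$ is decreasing, and $k_*>\lambda$ because $\zeta<\beta/r$. Hence we can choose functions $k$ as above that satisfy $k\le k_*$ and converge pointwise to $k_*$ on $(\sigma,T)$. Then $\zeta\le\zeta_k\le1$, and $\zeta_k\to\zeta$ on $[\sigma,T)$. Furthermore,
\[
\dot Z=\beta Z(1+1/\zeta_k)\le\beta Z(1+1/\zeta),
\]
and $1/\zeta$ is integrable on $(\sigma,T)$, since $\zeta\sim\sqrt{\beta(T-\tau)}$ near $T$. So $Z$ is bounded uniformly in $k$. The integrand in \eqref{eq:defect} is at most $Z(\zeta_k-\zeta)$, and the integral tends to zero by dominated convergence.
\end{proof}

The extremal datum has two components. One of them carries almost all of the initial mass and determines $\calH(\rho_0)$. The other starts with negligible mass but dominates at time $T$.

\begin{theorem}[The coefficient is exact]\label{th:sharp}
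For all $\alpha,\beta,\lambda,T>0$,
\[
\sup\frac{\calH(\rho_T)}{\calH(\rho_0)}=\sfC(T),
\]
where the supremum is over all targets satisfying \eqref{eq:LSI} and all $\rho_0$ with $0<\calH(\rho_0)<\infty$. It does not change if only smooth potentials on $\R$ with second derivative at least $\lambda$ are allowed.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{th:main}. Write $w=w(T)$ and fix $\varepsilon>0$. Lemmas~\ref{le:V} and~\ref{le:WKB} provide an admissible $V$ and densities $g_1^N$ with $J_1^*\le w+\varepsilon$, whose solutions satisfy $\calH(\rho^N_{1,T})=N+o(N)$.

On the negative half-line $V$ is quadratic. By \eqref{eq:eta}, for every $c>0$ it has the characteristic
\[
X=-c\,q\,\ee^{\nu\tau/2},\qquad\xi=-c\lambda\eta\,\ee^{\nu\tau/2},\qquad J=\tfrac\lambda2c^2q\eta\,\ee^{\nu\tau},
\]
for which $V(X(T))=J(T)q(T)/\eta(T)$. Choose $c$ such that $J(T)=w+3\varepsilon$. Lemma~\ref{le:WKB} gives densities $g_2^N$ with
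\[
J_2^*\ge w+2\varepsilon,\qquad E_2^*\le\frac{q(T)}{\eta(T)}(w+3\varepsilon)+\varepsilon .
\]
Let $u_0=\frac1Ng_1^N+(1-\frac1N)g_2^N$. By convexity, $\calH(\rho_0)\le NE_2^*+o(N)$. By Proposition~\ref{pr:wp}, with $\theta=\ee^{-\beta T}$,
\[
N^{-\theta}S_Tg_1^N\le u_T\le N^{-\theta}S_Tg_1^N+S_Tg_2^N .
\]
Since $J_2^*>J_1^*$, the mass of $S_Tg_2^N$ is exponentially smaller than that of $N^{-\theta}S_Tg_1^N$. Hence $\rho_T=(1-\delta_N)\rho_{1,T}^N+\delta_N\tilde\rho_N$ with probability measures $\tilde\rho_N$ and $\delta_N\to0$. The superadditivity of $s\mapsto s\log s$ gives
\[
\calH(\rho_T)\ge(1-\delta_N)\calH(\rho_{1,T}^N)-\log2=N+o(N).
\]
So the supremum is at least $1/E_2^*$. Letting $\varepsilon\to0$ proves the claim.
\end{proof}

\begin{remark}[Comparison with Gaussians]
Proposition~\ref{pr:Gauss} and Theorems~\ref{th:main} and~\ref{th:sharp} give
\[
1\le\frac{\sfC(T)}{q(T)^{-2}\ee^{-\nu T}}\le\frac8{\ee^2}.
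\]
By Lemma~\ref{le:calc}, the quotient converges to $R(\beta/r)>1$ as $T\to\infty$. Thus the Gaussian estimate does not extend to all strongly log-concave targets. Since $R(\beta/r)\to8/\ee^2$ as $\alpha\lambda/\beta\to0$, the constant in \eqref{eq:intro} is sharp.
\end{remark}

\appendix

\section{Useful formulas for the coefficient}

\begin{lemma}\label{le:calc}
The function $R(z)=\ee^{-2}(1+z)^{1+2/z}$ increases strictly on $(0,1]$, from $1$ to $c_*:=8/\ee^2$. For all $T>0$,
\[
\sfC(T)\,q(T)^2\ee^{\nu T}=\frac{q(T)\eta(T)\ee^{\nu T}}{w(T)}\le c_*,
\]
and the left-hand side tends to $R(\beta/r)$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Comparing derivatives shows that $\ell(z)<z^2/(1+z)$ for $z>0$. Hence $(\log R)'(z)=z^{-2}\big(z^2/(1+z)-\ell(z)\big)>0$, which proves the first claim.

Let $z=\eta(\sigma)$, $\ell=\ell(z)$, $y=\ell/z$, and $\delta=\ee^{-r\sigma}$. Then
\[
\frac r\beta z=1-\delta,\qquad0<\delta<1-z,\qquad y\le\frac z{1+z},\qquad\ee^{\ell+y}=(1+z)R(z).
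\]
By \eqref{eq:sigma}, $r(T-\sigma)=(1-\delta)y$ and $\nu(T-\sigma)=\ell+(1-\delta)y$. Substitution gives
\[
\ee^{-\nu\sigma}w(T)=z(1-z^2)+\delta(\ee^\ell-1-z^2),\qquad
\eta(T)=z+z\delta\,\frac{1-\ee^{-(1-\delta)y}}{1-\delta}.
\]
As $T\to\infty$, we have $\delta\to0$ and $z\to\beta/r$, and the asserted limit follows.

The formula for $\eta(T)$ implies $z+z\delta(1-\ee^{-y})\le\eta(T)\le z\ee^{\delta y}$. It therefore suffices to prove
\[
z\ee^{\ell+y}\big(1-z-z\delta(1-\ee^{-y})\big)\le c_*\big(z(1-z^2)+\delta(\ee^\ell-1-z^2)\big)
\]
for $0<z<1$ and $0\le\delta\le1-z$. Both sides are affine in $\delta$, so we only check the endpoints. For $\delta=0$, the inequality is $R(z)\le c_*$. For $\delta=1-z$, division by $z(1-z)\ee^\ell$ turns it into
\[
1+(1-z)(\ee^y-1)\le c_*G,\qquad G:=1+(1-z)\frac{1-\ee^{-zy}}z\ge1 .
\]
For $y,z\in(0,1]$ we have $\ee^y-1\le y+\frac34y^2$ and $(1-\ee^{-zy})/z\ge y-\frac12y^2$. So the left-hand side exceeds $G$ by at most
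\[
\frac54(1-z)y^2\le\frac54\,z(1-z)\,\frac z{(1+z)^2}\le\frac5{64}.
\]
Since $5/64<0.08<c_*-1\le(c_*-1)G$, the proof is complete.
\end{proof}

\section{Well-posedness of \texorpdfstring{\eqref{eq:u}}{the flow}}\label{se:wp}

We first recall Kato's inequality. If a function $y$ of arbitrary sign satisfies \eqref{eq:Duhamel} with source $f$, then for $s\le t$,
\begin{equation}\label{eq:Kato}
\|(y_t)_+\|_1\le\|(y_s)_+\|_1+\int_s^t\!\int_{\{y_\tau>0\}}f_\tau\dd\pi\dd\tau .
\end{equation}
Indeed, let $j\in C^2(\R)$ be convex with $j'$ and $j''$ bounded. Then
\[
\int j(y_t)\dd\pi\le\int j(y_s)\dd\pi+\int_s^t\!\int j'(y)f\dd\pi\dd\tau .
\]
For $y_0\in H^1(\pi)$ and square integrable $f$ this is an integration by parts, and the general case follows by density. Now take $j(0)=0$ and let $j'$ increase from $0$ to the indicator function of $(0,\infty)$.

\begin{proof}[Proof of Proposition~\ref{pr:wp}]
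\emph{Comparison and uniqueness.} The function $F$ is concave with $F(0)=0$, hence subadditive. Let $y=u-\tilde u$. On $\{y>0\}$, the difference of the sources is at most $F(u)-F(\tilde u)\le F(y)$. By \eqref{eq:Kato} and Jensen's inequality, $\delta(t)=\|(y_t)_+\|_1$ satisfies
\[
\delta(t)\le\delta(s)+\int_s^tF(\delta(\tau))\dd\tau\qquad\text{for }s\le t.
\]
The function $(\delta(0)+\varepsilon)^{\exp(-\beta t)}$ solves the corresponding ODE, and $F$ is locally Lipschitz on $(0,\infty)$. So it bounds $\delta$ from above. Letting $\varepsilon\to0$ proves (a), and hence uniqueness.

\emph{Regular data.} Extend the restriction of $F$ to $[c,1/c]$ by constants to a Lipschitz function on $\R$. Banach's fixed-point theorem gives a solution of the modified equation in $C([0,T];L^2(\pi))$. Maximal regularity for self-adjoint operators places it in the space stated in (c). Since $F(c)\ge0\ge F(1/c)$, testing with $(u-1/c)_+$ and $(c-u)_+$ shows that $c\le u\le1/c$. Thus $u$ solves \eqref{eq:u}. By (a) and approximation, solutions also exist for all data with $c\le u_0\le1/c$.

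\emph{General data.} If $u_0\ge\varepsilon>0$, the solutions $u^n$ with data $\min\{u_0,n\}$ increase and converge in $C([0,T];L^1(\pi))$ to some $u$, by (a). We have $F\le\beta/\ee$ and
\[
\int_0^T\!\int F(u^n)\dd\pi\dd t=\|u_T^n\|_1-\|u_0^n\|_1\ge-\|u_0\|_1 .
\]
So $F(u)$ is integrable by Fatou's lemma. Since $|F(u^n)|\le\beta/\ee+|F(u)|$, we can pass to the limit in \eqref{eq:Duhamel}. For arbitrary $u_0\ge0$, the solutions with data $u_0+1/n$ decrease, and the same argument applies with the majorant $\beta/\ee+|F(S_t(u_0+1))|$.

\emph{Remaining properties.} The subsolution $\ee^{\alpha tL}\min\{u_0,1\}$ shows that $u_t\ne0$ if $u_0\ne0$. The scaling rule in (b) follows by differentiation for regular data, and by continuity in general. Finally, the sum of two solutions is a supersolution, because $F$ is subadditive.
\end{proof}

\begin{remark}[Classical solutions]\label{re:classical}
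Let $V$ be smooth with bounded Hessian. Suppose that $u$ is smooth, and that $u$, $\partial_tu$, $\nabla u$, and $\nabla^2u$, multiplied by $\ee^{-V}$, have Gaussian decay locally uniformly in time. A spatial cut-off shows that $u_t$ lies in the domain of the generator of $\ee^{tL}$ in $L^1(\pi)$. Hence \eqref{eq:Duhamel} holds with $f=\partial_tu-\alpha Lu$. This covers the Gaussian solutions of \cite{LMTZ} and the functions in the proof of Lemma~\ref{le:WKB}.
\end{remark}

\end{document}
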